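\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{example}{Example}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bd}{\boldsymbol{d}}

\begin{document}
\title{Quantum Lov\'asz Local Lemma: A Short Proof that Shearer's Bound is Tight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum Lov\'asz Local Lemma (QLLL) gives conditions under which a sum of local projectors is frustration free. Sattath, Morampudi, Laumann and Moessner showed that Shearer's bound is such a condition. He, Li, Sun and Zhang then proved that it is tight: on large qudits, the independence polynomial gives the relative dimension of the satisfying subspace of almost every instance.

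We give a short, self-contained proof of this theorem. One induction over sets of qudits, carried out in a fixed Hilbert space, yields both the exact and the approximate statement, on both sides of Shearer's bound. It also shows that error $\epsilon$ is reached once all qudits have dimension at least $|E_B|/\epsilon$, where $E_B$ is the edge set of the interaction graph. The previous bound was doubly exponential in the number of projectors.
\end{abstract}

\maketitle

\section{Introduction}

\noindent\textbf{Classical Lov\'asz Local Lemma}\quad
The local lemma of Erd\H{o}s and Lov\'asz~\cite{EL} says that bad events can all be avoided if they are unlikely enough and depend on few of the others. Its optimal form uses the following polynomial.

\begin{definition}[Independence polynomial and Shearer's bound]
For a graph $G_D$ on $[m]$, a vector $\br\in[0,1]^m$ and a set $S\subseteq[m]$, put
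\[
I(S)=\sum_{\substack{T\subseteq S\\ T\text{ independent in }G_D}}(-1)^{|T|}\prod_{i\in T}r_i .
\]
The vector $\br$ is \emph{in Shearer's bound} if $I(S)>0$ for all $S\subseteq[m]$, and \emph{beyond} it otherwise. Set $\sigma=I([m])$ in the first case and $\sigma=0$ in the second.
\end{definition}

Shearer~\cite{Shearer} proved that, among all families of events with dependency graph $G_D$ and probabilities $\br$, the least possible probability that no event occurs is $\sigma$. When the events must be functions of prescribed sets of independent variables, this value cannot always be attained~\cite{KS,HLLWX}.

\vspace{1em}
\noindent\textbf{Quantum Satisfiability and the Quantum Local Lemma}\quad
In quantum satisfiability~\cite{Bravyi}, qudits take the place of variables and local projectors $\Pi_1,\dots,\Pi_m$ take the place of events. The Hamiltonian $\Pi=\sum_i\Pi_i$ is \emph{frustration free} if $\ker\Pi\neq\{0\}$. An \emph{interaction graph} $G_B=([m],[n],E_B)$ joins each projector to the qudits it acts on, and two projectors are adjacent in $G_D$ when they share a qudit. The analogue of probability is the \emph{relative dimension} $\R$, the dimension of a subspace divided by that of the ambient space.

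Ambainis, Kempe and Sattath~\cite{AKS} proved the first local lemma in this setting. Sattath, Morampudi, Laumann and Moessner~\cite{SMLM} showed that $\R(\ker\Pi)\ge\sigma$ whenever the projectors have relative dimensions $\br$, and conjectured that this is tight for large qudits. He, Li, Sun and Zhang~\cite{HLSZ} proved the conjecture. Morampudi and Laumann~\cite{ML} independently treated a large class of graphs by random matrix methods. In the limit of large dimension, random local projectors become graph independent in the sense of free probability~\cite{ML,CC}, and Charlesworth and Jekel~\cite{CJ} showed that the intersection of graph independent projections is governed by the same quantity $\sigma$. These limit results are not used here.

\subsection{Results and Discussion}
We reprove the theorem of~\cite{HLSZ}, with smaller qudits.

\begin{thm}[Informal]\label{thm:informal}
Fix an interaction graph $G_B$ and rational relative dimensions $\br$.
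\begin{itemize}
\item Every such Hamiltonian has $\R(\ker\Pi)\ge\sigma$. On qudits of suitable dimensions, almost every one has $\R(\ker\Pi)=\sigma$. In particular, beyond Shearer's bound almost every Hamiltonian on these qudits is frustrated.
\item On any qudits of dimension at least $|E_B|/\epsilon$, almost every such Hamiltonian has $\R(\ker\Pi)\le\sigma+\epsilon$.
\end{itemize}
\end{thm}

He et al.\ asked whether the dimension needed in the second item can be polynomially bounded. The theorem shows that it can. The dimensions that we use for exact equality are smaller than theirs but can still be very large.

The proof in~\cite{HLSZ} is an induction on the number of projectors. Each step passes to several new problems, with new graphs, new relative dimensions and new Hilbert spaces, and these spaces are then merged by multiplying their dimensions. That induction covers frustration on special dimensions. Two further reductions handle vectors in Shearer's bound and arbitrary large dimensions.

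Our proof rests on a different induction hypothesis. Given sets of qudits $W\subseteq U$, we ask how large a subspace \emph{on $W$} must be added to the projectors inside $U$ so that together they span everything. Lemma~\ref{lem:main} bounds its relative dimension by a ratio of two values of the independence polynomial, up to a rounding error. This statement reproduces itself when one qudit is removed, so the graph, the vector $\br$ and the qudits never change. No merging is needed, rounding errors simply add up, and the case $W=U$ gives all the upper bounds at once.

Several ingredients come from earlier work. From~\cite{HLSZ} we take the idea of cutting a qudit into one block per projector, with sizes read off from the independence polynomial, and the use of genericity to meet several spanning conditions at once. Our added subspace is a local version of their auxiliary projector acting on all qudits. The genericity principle is the geometrization theorem of Laumann, Moessner, Scardicchio and Sondhi~\cite{LMSS}. The lower bound is the result of~\cite{SMLM}, proved by Shearer's induction on ratios. Removing one qudit at a time follows the vertex recursion for matching polynomials~\cite{HL,Godsil}. We prove everything that we use.

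\vspace{1em}
\noindent\textbf{Organization.}\quad
Section~\ref{sec:notation} fixes notation. Section~\ref{sec:proof} contains the formal version of Theorem~\ref{thm:informal} and its proof.

\section{Notation for qudits and instances}\label{sec:notation}

Qudit $j\in[n]$ is the space $\cH_j=\mathbb{C}^{d_j}$. For $U\subseteq[n]$ let $\cH_U=\bigotimes_{j\in U}\cH_j$, with $\cH_\emptyset=\mathbb{C}$. Tensor factors are reordered without comment. For a subspace $X\subseteq\cH_U$ let $\R(X)=\dim X/\dim\cH_U$, so that $\R(X\otimes Y)=\R(X)\R(Y)$. We write $\cN(i)\subseteq[n]$ for the set of qudits joined to projector $i$ in $G_B$, and $\deg(j)$ for the number of projectors joined to qudit $j$.

\begin{definition}[Instances]
The vector $\bd=(d_1,\dots,d_n)$ is \emph{admissible} if $r_i\dim\cH_{\cN(i)}$ is an integer for every $i$. An \emph{instance} of $(G_B,\br,\bd)$ is then a family of subspaces $V_i\subseteq\cH_{\cN(i)}$ with $\R(V_i)=r_i$. Its Hamiltonian is $\Pi=\sum_i\Pi_i$, where $\Pi_i$ is the orthogonal projector onto $V_i\otimes\cH_{[n]\setminus\cN(i)}$. In the \emph{random instance}, the $V_i$ are independent and Haar distributed. ``Almost surely'' refers to this distribution.
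\end{definition}

If $\cN(i)=\emptyset$, an instance exists only when $r_i\in\{0,1\}$. If $r_i=1$, then $\ker\Pi=\{0\}$ and $\sigma=0$, so there is nothing to prove. If $r_i=0$, then $i$ can be deleted. We therefore assume that every $\cN(i)$ is nonempty.

Let $q$ be the product of the denominators of $r_1,\dots,r_m$ in lowest terms. If $P$ is a polynomial with integer coefficients and degree at most one in each variable, then $qP(\br)$ is an integer. So we may define
\[
L=\operatorname{lcm}\{\,qI(S): S\subseteq[m],\ 0<I(S)\le1\,\}.
\]
Clearly $L\le q^{2^m}$. Taking $S=\emptyset$ shows that $q$ divides $L$, so $(L,\dots,L)$ is admissible.

\section{QLLL: Tightness of Shearer's Bound}\label{sec:proof}

Section~\ref{sec:statement} states the theorem, introduces completing subspaces and gives an example. Section~\ref{sec:completing} proves the main lemma, and Section~\ref{sec:finish} deduces the theorem.

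\subsection{The theorem and the main idea}\label{sec:statement}

\begin{thm}\label{thm:main}
Let $G_B=([m],[n],E_B)$ be an interaction graph, let $\br\in[0,1]^m$ be rational, and let $\bd$ be admissible.
\begin{enumerate}
\item[(a)] Every instance has $\R(\ker\Pi)\ge\sigma$.
\item[(b)] Almost surely, $\R(\ker\Pi)\le\sigma+\sum_{j\in[n]}\deg(j)/d_j$.
\item[(c)] If $L$ divides every $d_j$, then almost surely $\R(\ker\Pi)=\sigma$.
\end{enumerate}
\end{thm}

\begin{rem}
This contains both formal statements of the main theorem of~\cite{HLSZ}. The first gives exact equality for some $\bd$ with $d_j\le q^{4^m}$ beyond Shearer's bound, and with $d_j\le q^{8+4^m}$ in it. Part~(c) gives equality for $d_j=L\le q^{2^m}$. The second gives error at most $\epsilon$ whenever all $d_j\ge n\,t^{1+8m4^m}$, where $t=\lceil(2m+1)/\epsilon\rceil$. Part~(b) needs only $d_j\ge|E_B|/\epsilon$, and $|E_B|/\epsilon\le nt$.
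\end{rem}

Fix a set $S$ of projectors for the rest of the paper: $S=[m]$ if $\br$ is in Shearer's bound, and any set with $I(S)\le0$ otherwise. For a set of qudits $U\subseteq[n]$, let $S_U=\{i\in S:\cN(i)\subseteq U\}$ and
\[
Z(U)=I(S_U),\qquad
V(U)=\sum_{i\in S_U}V_i\otimes\cH_{U\setminus\cN(i)}\subseteq\cH_U,\qquad
\kappa(U)=1-\R(V(U)).
\]
Note that $Z(\emptyset)=\kappa(\emptyset)=1$, and that $V(U')\otimes\cH_{U\setminus U'}\subseteq V(U)$ for $U'\subseteq U$. Since $\ker\Pi$ is the orthogonal complement of the sum of the images of the $\Pi_i$, we have
\begin{equation}\label{eq:kernel}
\R(\ker\Pi)\le\kappa(U),\qquad\text{with equality if $S=[m]$ and $U=[n]$.}
\end{equation}

For $j\in U$, let $C(U,j)=\{i\in S_U:j\in\cN(i)\}$. An independent subset of $S_U$ contains at most one member of $C(U,j)$. If it contains $i\in C(U,j)$, its other members form an arbitrary independent subset of $S_{U\setminus\cN(i)}$. Hence
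\begin{equation}\label{eq:rec}
Z(U)=Z(U\setminus\{j\})-\sum_{i\in C(U,j)}r_i\,Z(U\setminus\cN(i)).
\end{equation}
Call $U$ \emph{good} if $Z(U')>0$ for every proper subset $U'$ of $U$. Subsets of a good set are good. By \eqref{eq:rec} and induction, $Z(U)\le1$ for every good $U$.

\begin{definition}[Completing subspaces]
Let $W\subseteq U$. A subspace $X\subseteq\cH_W$ \emph{completes} $V(U)$ if
\[
V(U)+X\otimes\cH_{U\setminus W}=\cH_U .
\]
\end{definition}

The next lemma is the geometrization argument of~\cite{LMSS}, with one subspace held fixed.

\begin{lem}\label{lem:generic}
If a fixed subspace $X\subseteq\cH_W$ completes $V(U)$ for one instance, then it completes $V(U)$ almost surely.
\end{lem}

\begin{proof}
Sample each $V_i$ as the span of $r_i\dim\cH_{\cN(i)}$ independent standard complex Gaussian vectors. These are almost surely linearly independent, and their span is Haar distributed. Then $V(U)+X\otimes\cH_{U\setminus W}$ is the column space of a matrix whose entries are constants or coordinates of these vectors. By hypothesis, some minor of order $\dim\cH_U$ is a nonzero polynomial in the coordinates. Such a polynomial vanishes with probability zero.
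\end{proof}

\begin{example}
Consider the $4$-cycle used as an illustration in~\cite{HLSZ}. The sets $\cN(1),\dots,\cN(4)$ are $\{1,2\}$, $\{2,3\}$, $\{3,4\}$, $\{1,4\}$, and $\br=(\frac13,\frac13,\frac14,\frac14)$. Here $I([4])=0$, and $S=[4]$. Take $\bd=(3,2,3,4)$ and $U'=\{1,3,4\}$, and let $e_1,e_2,\dots$ be the standard basis of each qudit. For
\[
V_3=\cH_3\otimes\langle e_1\rangle\subseteq\cH_3\otimes\cH_4,\qquad
V_4=\langle e_1\rangle\otimes\langle e_2,e_3,e_4\rangle\subseteq\cH_1\otimes\cH_4,
\]
the subspace $X_1=\langle e_2,e_3\rangle\subseteq\cH_1$ completes $V(U')$. For the mirror image of this choice, $X_2=\langle e_2,e_3\rangle\subseteq\cH_3$ completes $V(U')$. By Lemma~\ref{lem:generic}, for a random pair $V_3,V_4$ both do. Now set $V_1=X_1\otimes\langle e_1\rangle$ and $V_2=\langle e_2\rangle\otimes X_2$, each of relative dimension $\frac13$. Then $V_1,V_3,V_4$ span all states with qudit $2$ in state $e_1$, and $V_2,V_3,V_4$ span all states with qudit $2$ in state $e_2$. So this instance is frustrated.
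\end{example}

\subsection{Small completing subspaces}\label{sec:completing}

The following numbers account for rounding. If $L$ divides all of $d_1,\dots,d_n$, put $\delta_j=0$ for every $j$. Otherwise put $\delta_j=\deg(j)/d_j$ for every $j$. Let $\eta(U)=\sum_{j\in U}\delta_j$.

\begin{lem}\label{lem:main}
Let $U$ be good and $W\subseteq U$. There is a fixed subspace $X\subseteq\cH_W$ that almost surely completes $V(U)$ and satisfies
\[
\R(X)\,Z(U\setminus W)\le\max\{0,\ Z(U)+\eta(U)\}.
\]
\end{lem}

\begin{proof}
We use induction on $|U|$. If $W=\emptyset$, take $X=\cH_\emptyset$; this includes the base case. Otherwise pick $j\in W$ and put
\[
U'=U\setminus\{j\},\qquad C=C(U,j),\qquad y=\min\{1,\ Z(U')+\eta(U')\}>0 .
\]

\smallskip
\noindent\emph{Removing qudit $j$.}
Write $W_0=W$, and $W_i=\cN(i)$ for $i\in C$. For each $a\in C\cup\{0\}$, apply the induction hypothesis to $W_a\setminus\{j\}\subseteq U'$. It gives a subspace $X_a\subseteq\cH_{W_a\setminus\{j\}}$ that almost surely completes $V(U')$ and satisfies
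\begin{equation}\label{eq:size}
\R(X_a)\,Z(U\setminus W_a)\le y .
\end{equation}
(The left side is at most $1$ because both factors lie in $[0,1]$.) Finitely many almost sure events can occur together, so we may fix the subspaces $V_i$, $i\in S_{U'}$, in such a way that
\begin{equation}\label{eq:span}
V(U')+X_a\otimes\cH_{U\setminus W_a}=\cH_{U'}\qquad\text{for all }a\in C\cup\{0\}.
\end{equation}

\smallskip
\noindent\emph{Splitting qudit $j$.}
For $i\in C$ let $w_i=r_iZ(U\setminus\cN(i))/y\ge0$. Hand out the $d_j$ basis vectors of $\cH_j$ to the members of $C$ in turn, giving $\lfloor w_id_j\rfloor$ of them to $i$, or as many as remain. Let $Y_i$ be the span of those given to $i$, and let $Y_0$ be the span of those left over. Then $\cH_j=Y_0\oplus\bigoplus_{i\in C}Y_i$, and
\begin{equation}\label{eq:split}
\R(Y_i)\le w_i\quad(i\in C),\qquad
\R(Y_0)\le\max\Big\{0,\ 1-\sum_{i\in C}w_i+\delta_j\Big\}.
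\end{equation}
Indeed, rounding down loses at most $|C|\le\deg(j)$ vectors in total. If $L$ divides all the dimensions, it loses none. In that case $y=Z(U')\in(0,1]$, so
\[
w_id_j=\frac{d_j}{qZ(U')}\cdot q\,r_iZ(U\setminus\cN(i)).
\]
The first factor is an integer by the definition of $L$, and the second is an integer because $i\notin S_{U\setminus\cN(i)}$.

\smallskip
\noindent\emph{Spanning.}
By \eqref{eq:size} and \eqref{eq:split}, $\R(Y_i\otimes X_i)\le w_i\R(X_i)\le r_i$ for $i\in C$. So we may choose $V_i\supseteq Y_i\otimes X_i$ with $\R(V_i)=r_i$ for each $i\in C$. Choose the $V_i$ with $i\notin S_U$ arbitrarily, and put $X=Y_0\otimes X_0\subseteq\cH_W$. Tensoring \eqref{eq:span} with $Y_a$ gives
\[
Y_a\otimes\cH_{U'}=Y_a\otimes V(U')\;+\;(Y_a\otimes X_a)\otimes\cH_{U\setminus W_a}.
\]
The first summand lies in $V(U)$. The second lies in $V(U)$ if $a\in C$, and equals $X\otimes\cH_{U\setminus W}$ if $a=0$. Summing over $a$ shows that $X$ completes $V(U)$ for this instance. By Lemma~\ref{lem:generic}, it does so almost surely.

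\smallskip
\noindent\emph{The size of $X$.}
By \eqref{eq:size} and \eqref{eq:split},
\[
\R(X)\,Z(U\setminus W)\le\R(Y_0)\,y
\le\max\Big\{0,\ y-\sum_{i\in C}r_iZ(U\setminus\cN(i))+\delta_jy\Big\}.
\]
Since $y\le Z(U')+\eta(U')$ and $\delta_jy\le\delta_j$, the recursion \eqref{eq:rec} bounds the right side by $\max\{0,Z(U)+\eta(U)\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:finish}

We first prove the lower bound of~\cite{SMLM}, which follows from the same recursion.

\begin{proof}[Proof of (a)]
We may assume that $\br$ is in Shearer's bound, so $S=[m]$ and $Z(U)>0$ for all $U$. Fix an instance. Let $j\in U$, $U'=U\setminus\{j\}$ and $C=C(U,j)$. For $i\in C$, split $\cH_{U\setminus\cN(i)}$ into $V(U\setminus\cN(i))$ and its orthogonal complement. Since $V_i\otimes V(U\setminus\cN(i))\subseteq\cH_j\otimes V(U')$, we get
\[
V(U)=\cH_j\otimes V(U')+\sum_{i\in C}V_i\otimes V(U\setminus\cN(i))^{\perp},
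\]
and therefore
\begin{equation}\label{eq:lower}
\kappa(U)\ge\kappa(U')-\sum_{i\in C}r_i\,\kappa(U\setminus\cN(i)).
\end{equation}
Put $h=\kappa/Z$. We show by induction on $|U|$ that $h(U)\ge h(U\setminus\{j\})$ for all $j\in U$. Removing the qudits of $\cN(i)\setminus\{j\}$ from $U'$ one at a time, the induction hypothesis gives $h(U\setminus\cN(i))\le h(U')$. So by \eqref{eq:lower} and \eqref{eq:rec},
\[
\kappa(U)\ge h(U')\Big(Z(U')-\sum_{i\in C}r_iZ(U\setminus\cN(i))\Big)=h(U')\,Z(U),
\]
as required. Thus $h([n])\ge h(\emptyset)=1$, and \eqref{eq:kernel} gives $\R(\ker\Pi)\ge Z([n])=\sigma$.
\end{proof}

\begin{proof}[Proof of (b) and (c)]
If $\br$ is in Shearer's bound, let $U=[n]$. Otherwise $Z([n])=I(S)\le0$, and we let $U$ be an inclusion-minimal set with $Z(U)\le0$. In both cases $U$ is good and $Z(U)\le\sigma$. Apply Lemma~\ref{lem:main} with $W=U$. Almost surely $V(U)+X=\cH_U$, and then \eqref{eq:kernel} gives
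\[
\R(\ker\Pi)\le\kappa(U)\le\R(X)\le\max\{0,\ Z(U)+\eta(U)\}\le\sigma+\eta([n]).
\]
This proves (b). If $L$ divides every $d_j$, then $\eta([n])=0$, and (c) follows from this bound and (a).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKS} A.~Ambainis, J.~Kempe and O.~Sattath. A quantum Lov\'asz local lemma. \emph{J. ACM} 59(5), 2012.

\bibitem{Bravyi} S.~Bravyi. Efficient algorithm for a quantum analogue of 2-SAT. In \emph{Contemporary Mathematics} 536, AMS, 2011.

\bibitem{CC} I.~Charlesworth and B.~Collins. Matrix models for $\varepsilon$-free independence. arXiv:1910.04343.

\bibitem{CJ} I.~Charlesworth and D.~Jekel. The atoms of graph product von Neumann algebras. arXiv:2506.09000.

\bibitem{EL} P.~Erd\H{o}s and L.~Lov\'asz. Problems and results on 3-chromatic hypergraphs and some related questions. In \emph{Infinite and Finite Sets}, North-Holland, 1975.

\bibitem{Godsil} C.~D.~Godsil. Matchings and walks in graphs. \emph{J. Graph Theory} 5, 1981.

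\bibitem{HLLWX} K.~He, L.~Li, X.~Liu, Y.~Wang and M.~Xia. Variable-version Lov\'asz local lemma: beyond Shearer's bound. In \emph{FOCS}, 2017.

\bibitem{HLSZ} K.~He, Q.~Li, X.~Sun and J.~Zhang. Quantum Lov\'asz local lemma: Shearer's bound is tight. In \emph{STOC}, 2019. The bounds quoted here are from the full version, arXiv:1804.07055.

\bibitem{HL} O.~J.~Heilmann and E.~H.~Lieb. Theory of monomer-dimer systems. \emph{Comm. Math. Phys.} 25, 1972.

\bibitem{KS} K.~Kolipaka and M.~Szegedy. Moser and Tardos meet Lov\'asz. In \emph{STOC}, 2011.

\bibitem{LMSS} C.~R.~Laumann, R.~Moessner, A.~Scardicchio and S.~L.~Sondhi. Phase transitions and random quantum satisfiability. arXiv:0903.1904.

\bibitem{ML} S.~C.~Morampudi and C.~R.~Laumann. Many-body systems with random spatially local interactions. arXiv:1808.08674.

\bibitem{SMLM} O.~Sattath, S.~C.~Morampudi, C.~R.~Laumann and R.~Moessner. When a local Hamiltonian must be frustration-free. \emph{Proc. Natl. Acad. Sci. USA} 113, 2016. arXiv:1509.07766.

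\bibitem{Shearer} J.~B.~Shearer. On a problem of Spencer. \emph{Combinatorica} 5, 1985.

\end{thebibliography}
\end{document}
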